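\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\AP}{\mathsf{AP}}
\newcommand{\ATSP}{\mathsf{ATSP}}
\newcommand{\rc}{\bar c}

\title{Optimal Patching for the Random Asymmetric\\ Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the gap between the asymmetric traveling salesman problem and its assignment relaxation, on $n$ cities with independent uniform or exponential costs. The gap is $\Theta(1/n)$ in probability. This closes the range between $1/n$ and $(\log n)^2/n$ left by Frieze and Sorkin~\cite{FS07}.

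The proof builds on the Poisson--exponential duality of D\"utting, Feldman, and Molina~\cite{DFM26}, which trades random arrivals for independent exponential demands. We carry this trade from the expected optimum to the whole optimal basis. Given the demands, the reduced costs of a random assignment problem follow an explicit model with independent rows, conditioned on an event of probability exactly $1/n$.

The same model shows that the cheapest assignment differing from the optimum in a fraction $\delta$ of the rows costs $\Theta(\delta^3)$ more. For the assignment problem, this proves the scaling exponent three predicted by Aldous and Percus~\cite{AP03}.
\end{abstract}

\section{Introduction}

The asymmetric traveling salesman problem asks for a cheapest directed tour through $n$ cities. Given an $n\times n$ matrix $(c_{rk})$, the cost of a permutation $\sigma$ is $\sum_r c_{r\sigma(r)}$, and $\ATSP$ denotes the least cost of a permutation with a single cycle. Allowing all permutations gives the assignment problem. Its value $\AP$ can be computed in polynomial time and is a standard lower bound in branch-and-bound methods.

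On random instances this bound is very accurate. Suppose that the costs are independent and uniform on $[0,1]$. Karp~\cite{Karp79} showed that the cycles of an optimal assignment can be patched into a tour of cost $(1+o(1))\AP$. Both values therefore tend to $\pi^2/6$, by a theorem of Aldous~\cite{Ald01}.

How much does patching have to cost? Karp and Steele~\cite{KS85} bounded the gap by $O(n^{-1/2})$. Dyer and Frieze~\cite{DF90} improved this to $O(\log^4 n/(n\log\log n))$. Frieze and Sorkin~\cite{FS07} proved that the gap is $O(\log^2 n/n)$ with high probability and that its expectation is $\Omega(1/n)$. To our knowledge, these have remained the best bounds. Both logarithms have a natural source: the optimal assignment has about $\log n$ cycles, and a typical repair uses an alternating path of about $\log n$ edges, each costing about $1/n$.

We show that neither logarithm is needed.

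\begin{theorem}\label{thm:main}
Let the costs be i.i.d., either uniform on $[0,1]$ or $\Exp(1)$. For every $\varepsilon>0$ there is a constant $K$ such that, for all large $n$,
\[
\Pp\left(\frac{1}{Kn}\le \ATSP-\AP\le \frac Kn\right)\ge 1-\varepsilon .
\]
\end{theorem}

Up to constants, a tour thus costs one edge more than an assignment. The upper bound also holds if the relaxation forbids fixed points, since this only increases $\AP$. The theorem concerns the order of the gap in probability. We do not identify a limit law or bound the expectation.

\subsection{Our Techniques}

We first describe the reduced costs exactly, in terms of exponential demands. We then use this description to find alternating cycles that are much cheaper than their length suggests.

\paragraph{Exponential demands.}
D\"utting, Feldman, and Molina~\cite{DFM26} consider bipartite matching with Poisson arrivals and arbitrary nonnegative weights. They prove that the expected optimum is unchanged if each arrival type supplies its mean and each unit capacity becomes an independent demand $Z_i\sim\Exp(1)$. They use this to analyze online matching.

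We regard the rows of the cost matrix as arrivals and the columns as capacities. The extreme dual prices of the assignment problem turn out to be exactly the prices that divide the row distribution among the columns in proportion to such demands. The rest of the optimal basis is also explicit in terms of $Z$.

\medskip
\noindent\textbf{Theorem (Duality for the optimal basis, informal)} [see Theorem~\ref{thm:duality}]
Given i.i.d.\ exponential demands, the arcs of zero reduced cost form a random spanning tree with conductances $\min(Z_i,Z_k)$. The other reduced costs are independent exponentials plus explicit offsets.
\medskip

\paragraph{Cheap alternating cycles.}
Arcs of the tree are free. Explored backward, the tree is a critical branching process, so $m$ vertices have about $m^{3/2}$ descendants within $\sqrt m$ generations. This many descendants receive $m^{5/4}$ other arcs of reduced cost $O(m^{-1/4}/n)$. Their tails form a larger population, and we repeat. The prices decrease geometrically, so reaching polynomial size costs only $O(m^{-1/4}/n)$.

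A cycle of length $\ell$ in the optimal assignment provides a large starting population when $\ell$ is large. It can therefore be broken at cost $O(\ell^{-c}/n)$, for a constant $c>0$. The expected number of cycles of length $\ell$ is $1/\ell$, and the total cost converges. Once all short cycles are broken, we generate many further cheap alternating cycles. One of them merges everything into a tour.

\subsection{Additional Results}

\paragraph{Near-optimal assignments.}
Let $\Delta_n(\delta)$ be the least amount by which an assignment exceeds $\AP$ if it differs from the optimum in at least $\delta n$ rows. Aldous~\cite{Ald01} proved that this quantity stays bounded away from zero for fixed $\delta$. From cavity calculations and simulations, Aldous and Percus~\cite{AP03} predicted that it scales as $\delta^3$ for minimum matching and for the traveling salesman problem. We prove this in the bipartite mean-field model, and allow $\delta$ to shrink with $n$.

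\medskip
\noindent\textbf{Theorem (Exponent three, informal)} [see Theorem~\ref{thm:cubic}]
With high probability, $\Delta_n(\delta)=\Theta(\delta^3)$ for all small $\delta\gg\sqrt{\log n/n}$.
\medskip

We do not determine the constant, and we do not treat the nonbipartite or Euclidean versions.

\paragraph{Uniform costs.}
The duality is exact for exponential costs. The cubic bound keeps the optimum stable under small perturbations, which lets us transfer the results to uniform costs in Section~\ref{sec:transfer}.

\subsection{Further Related Work}

\paragraph{Random assignment.}
The expected optimum for exponential costs was computed exactly in~\cite{LW04,NPS05}. Conditioning on an optimal basis and using memorylessness goes back to Dyer, Frieze, and McDiarmid~\cite{DFM86}. The work closest to Section~\ref{sec:model} is Mordant's central limit theorem~\cite{Mor26}. It also changes variables to a randomly rooted shortest-path dual solution and evaluates a tree sum by the matrix-tree theorem. We claim no novelty for these coordinates. What we need from them is the formulation through the demands of~\cite{DFM26} and the exact conditioning probability.

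\paragraph{Patching and exact algorithms.}
Growing many alternating paths and joining them by a cheap edge is a theme of~\cite{DF90,FS07}. Our new step is to spend almost the whole path on free arcs. Bell and Frieze~\cite{BF23} solve the random problem exactly in quasi-polynomial time. We do not address running times.

\paragraph{Scaling exponents.}
For minimum spanning trees the exponent is two~\cite{AP03,ABL08}. For matching, numerical work of Houdayer and Martin~\cite{HM98} indicates that the cheapest excitations involve about $\sqrt n$ edges. Our range of $\delta$ reaches this scale up to a factor $\sqrt{\log n}$.

\section{From Random Assignments to Exponential Demands}\label{sec:model}

Until Section~\ref{sec:transfer}, the costs are $\Exp(1)$. Logarithms are natural, $n$ is large, and the constants in $O(\cdot)$ are absolute.

\subsection{Assignments and Reduced Costs}

Let $\pi$ be the optimal assignment, which is almost surely unique. Relabel the rows so that row $i$ is the one assigned to column $i$. Since the rows are exchangeable, $\pi$ is uniform and independent of the relabeled matrix, which we again call $c$.

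Choose a uniform root $\rho\in[n]$. Give arc $(i,k)$ the length $c_{ik}-c_{ii}$; by optimality there is no negative cycle. Let $-v_i$ be the distance from $i$ to $\rho$, and let $p_i$ be the next vertex on the shortest path, with $p_\rho=\rho$. Put
\[
u_i=c_{ii}-v_i,\qquad \rc_{ik}=c_{ik}-u_i-v_k .
\]
The reduced costs $\rc_{ik}$ are nonnegative and vanish for $k\in\{i,p_i\}$. Every assignment has the form $\tau\pi=\tau\circ\pi$, and its cost is
\[
\AP+\rc(\tau),\qquad\text{where }\rc(\tau)=\sum_i\rc_{i\tau(i)} .
\]
We write $|\tau|$ for the number of points moved by $\tau$. We identify a directed cycle with the permutation that rotates it and fixes all other vertices.

\subsection{A Model with Independent Rows}

For demands $Z\in(0,\infty)^n$, let $D(t)=\sum_k\min(Z_k,t)$. Under the law $\Q_Z$, the following variables are all independent. For each $i$, the pair $(\theta_i,p_i)$ is uniform on
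\[
\{(t,k):\ k\in[n],\ 0\le t\le\min(Z_i,Z_k)\}.
\]
For each $i$ and $k$, the variable $E_{ik}$ is $\Exp(1)$. Define $\rc_{ik}=0$ for $k\in\{i,p_i\}$, and otherwise
\begin{equation}\label{eq:reduced}
\rc_{ik}=E_{ik}+\int_{\min(Z_k,\theta_i)}^{\theta_i}\frac{dt}{D(t)} .
\end{equation}
In particular, $\rc_{ik}\le E_{ik}$ whenever $\theta_i\le Z_k$. The definition gives
\[
P_{ik}:=\Q_Z(p_i=k)=\frac{\min(Z_i,Z_k)}{D(Z_i)} .
\]
Also, $D(\theta_i)$ is uniform on $[0,D(Z_i)]$, and given $\theta_i$ the vertex $p_i$ is uniform among those $k$ with $Z_k\ge\theta_i$.

Let $\mathcal T$ be the event that $p$ is a rooted tree, meaning that $i\mapsto p_i$ has one fixed point and no other cycle.

\begin{lemma}\label{lem:tree}
Under $\Q_Z$, the arcs $(i,p_i)$ with $i\ne\rho$ form a tree directed to a given vertex $\rho$ with probability $D(Z_\rho)/(n\sum_kZ_k)$. Consequently, $\Q_Z(\mathcal T)=1/n$.
\end{lemma}

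\begin{proof}
Sort the demands so that $Z_1\le\dots\le Z_n$, and consider the Laplacian with conductances $\min(Z_i,Z_k)$. For $j<n$, take the vector equal to $0$ before position $j$, to $n-j$ at position $j$, and to $-1$ after it. Direct substitution shows that it is an eigenvector with eigenvalue $\sum_{k<j}Z_k+(n-j+1)Z_j=D(Z_j)$. By the matrix-tree theorem, the total weight of spanning trees is $\frac1n\prod_{j<n}D(Z_j)$.

Divide by $\prod_{i\ne\rho}D(Z_i)$ and use $D(Z_n)=\sum_kZ_k$ to get the first claim. Multiply by $P_{\rho\rho}=Z_\rho/D(Z_\rho)$ and sum over $\rho$ to get the second.
\end{proof}

\subsection{Equivalence through Dual Prices}

\begin{theorem}\label{thm:duality}
On an extension of the probability space of the relabeled matrix and the root, there are variables $Z,\theta,E$ with the following properties. The $Z_i$ are i.i.d.\ $\Exp(1)$. Given $Z$, the triple $(\theta,p,E)$ has law $\Q_Z(\,\cdot\mid\mathcal T)$. The reduced costs are given by~\eqref{eq:reduced}, and
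\begin{equation}\label{eq:potentials}
u_i+v_k=\int_{\theta_i}^{Z_k}\frac{dt}{D(t)} .
\end{equation}
In particular, every nonnegative function $F$ of the reduced costs satisfies
\begin{equation}\label{eq:transfer}
\E[F\mid Z]\le n\,\E_{\Q_Z}[F].
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Coordinates.}
The relabeled matrix and the root have density $(n-1)!\prod_{i,k}e^{-c_{ik}}$ on the nonnegative matrices whose diagonal is optimal. Fix a rooted tree $p$ with root $\rho$, and call $(i,k)$ basic if $k\in\{i,p_i\}$. Use as coordinates $u$, the $v_i$ with $i\ne\rho$, and the nonbasic $\rc_{ik}$; recall that $v_\rho=0$. The linear map from these coordinates to $c$ has integer entries. So does its inverse, because $v_i=v_{p_i}+c_{ii}-c_{ip_i}$. It therefore preserves Lebesgue measure. Up to a null set, the diagonal is optimal with shortest-path tree $p$ exactly when all nonbasic $\rc_{ik}$ are nonnegative.

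For a nonbasic pair, write $\rc_{ik}=(-u_i-v_k)^++E_{ik}$, so that $c_{ik}=(u_i+v_k)^++E_{ik}$. The two constraints $\rc_{ik}\ge0$ and $c_{ik}\ge0$ become $E_{ik}\ge0$. For a basic pair, the constraint is $u_i+v_k\ge0$. Thus the $E_{ik}$ are i.i.d.\ $\Exp(1)$ and independent of $(p,u,v)$, which has density
\[
(n-1)!\prod_iG(u_i)\,\ind\{u_i\ge-\min(v_i,v_{p_i})\},
\qquad G(x)=\exp\Big(-\sum_k(x+v_k)^+\Big).
\]
For basic pairs we add independent variables $E_{ik}$.

\medskip
\textbf{From prices to demands.}
Let $\Theta(x)=\int_x^\infty G$, and set $\mu_k=\Theta(-v_k)$ and $\vartheta_i=\Theta(u_i)$. Here $\mu_k$ is the probability that a fresh row prefers column $k$ at the prices $v$. Since $-G'(x)=G(x)\,\#\{k:x>-v_k\}$, integration gives
\begin{equation}\label{eq:G}
G(x)=\sum_k\min(\mu_k,\Theta(x)),\qquad \sum_k\mu_k=1 .
\end{equation}
With $\vartheta$ in place of $u$, the density is $(n-1)!\prod_i\ind\{0\le\vartheta_i\le\min(\mu_i,\mu_{p_i})\}$.

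For $k\ne i$ we have
\[
\frac{\partial\mu_i}{\partial v_k}=-\int_{-v_i}^\infty G(x)\ind\{x>-v_k\}\,dx=-\min(\mu_i,\mu_k),
\]
and $\mu$ is unchanged by adding a constant to $v$. The Jacobian of $(v_i)_{i\ne\rho}\mapsto(\mu_i)_{i\ne\rho}$ is therefore the reduced Laplacian with conductances $\min(\mu_i,\mu_k)$. It is positive definite, so the map is injective. Its determinant is the total weight $t(\mu)$ of spanning trees. Hence $(\mu,p,\vartheta)$ has density
\[
\frac{(n-1)!}{t(\mu)}\prod_i\ind\{0\le\vartheta_i\le\min(\mu_i,\mu_{p_i})\}
\]
on the image of this map.

Integrating over $\vartheta$ and summing over rooted trees gives $(n-1)!\sum_\rho\mu_\rho=(n-1)!$. The simplex has volume $1/(n-1)!$, so the image has full measure and $\mu$ is uniform on the simplex. Given $\mu$, the pair $(p,\vartheta)$ is uniform subject to the displayed constraints and to $p$ being a rooted tree.

\medskip
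\textbf{Rescaling.}
Take an independent $S\sim\operatorname{Gamma}(n,1)$, and put $Z=S\mu$ and $\theta=S\vartheta$. The $Z_i$ are then i.i.d.\ $\Exp(1)$, and the conditional law is as claimed. By~\eqref{eq:G} and $\Theta'=-G$,
\[
u_i+v_k=\int_{\vartheta_i}^{\mu_k}\frac{ds}{\sum_j\min(\mu_j,s)} .
\]
Rescaling gives~\eqref{eq:potentials}, and hence~\eqref{eq:reduced}. Lemma~\ref{lem:tree} gives~\eqref{eq:transfer}.
\end{proof}

\subsection{Regular Demands}

Let $H=\{k:Z_k\ge1\}$. We call $Z$ \emph{regular} if
\begin{gather*}
|H|\ge n/3,\qquad \max_kZ_k\le2\log n,\qquad \sum_k(1+Z_k)^2\le6n,\\
\sum_kZ_k^{-1/2}\le2n,\qquad \sum_kZ_k^{-1}\le n\log^2n .
\end{gather*}
Independent exponentials are regular with probability $1-o(1)$. The second condition follows from a union bound. The last follows from Markov's inequality after restricting to $\min_kZ_k\ge n^{-2}$. The others follow from the law of large numbers.

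Give vertex $k$ the \emph{weight} $\omega_k=D(Z_k)/n$, and write $\omega(A)=\sum_{k\in A}\omega_k$.

\begin{lemma}\label{lem:regular}
For regular $Z$ and all $i,k$,
\begin{gather*}
\tfrac13\min(1,Z_k)\le\omega_k\le2,\qquad \omega_iP_{ik}=\omega_kP_{ki},\qquad \Q_Z(\theta_i\le1)\ge\tfrac16,\\
\frac{\min(1,Z_k)}{2n}\le P_{ik}\le\frac{3(1+Z_k)}n,\qquad \sum_jP_{jk}=O(\omega_k\log^2n).
\end{gather*}
\end{lemma}

\begin{proof}
Regularity gives $\frac n3\min(1,t)\le D(t)\le n\min(t,2)$. All claims but the last follow by substitution, treating $Z_i\le1$ and $Z_i>1$ separately. For the last,
\[
\sum_jP_{jk}=\omega_k\sum_j\frac{P_{kj}}{\omega_j}\le\frac{9\omega_k}n\sum_j\big(2+Z_j+Z_j^{-1}\big).\qedhere
\]
\end{proof}

\section{From Exponential Demands to Cheap Cycles}\label{sec:cycles}

Fix a regular $Z$ and work under $\Q_Z$. Set $a=10^{-3}$; we have not optimized the exponents. Our aim is a short, cheap cycle through a given set of targets.

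\subsection{The Exploration}

We reveal the model gradually and keep a set $W$ of used vertices. Throughout, $|W|\le2n^{0.6}$. By Lemma~\ref{lem:regular}, for every $i$,
\begin{equation}\label{eq:q}
\sum_{k\in W}P_{ik}\le q:=n^{-0.39},\qquad |H\setminus W|\ge n/4 .
\end{equation}
To \emph{reserve} a vertex is to move it into $W$ without revealing anything. We use four operations, each at most once per vertex.
\begin{enumerate}
\item \emph{Find the children of $A\subseteq W$.} Ask each $i\notin W$ whether $p_i\in A$. If so, reveal $p_i$ and move $i$ into $W$.
\item \emph{Buy into $B\subseteq W$ at price $\eta$.} Reveal $E_{ik}$ for $i\in H\setminus W$ and $k\in B$. If some $E_{ik}\le\eta/n$, move $i$ into $W$ and reveal $\theta_i$. Call $i$ \emph{bought} if $\theta_i\le Z_k$ for one such $k$.
\item \emph{Step from a reserved vertex $i$.} Reveal $(\theta_i,p_i)$. If $p_i\notin W$, reserve it. Otherwise the step fails.
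\item \emph{Buy from $X\subseteq W$ at price $\eta$}, where $\theta_i\le1$ is known for all $i\in X$. Reveal $E_{ik}$ for $i\in X$ and $k\in H\setminus W$. Call $k$ \emph{offered} if some $E_{ik}\le\eta/n$, and reserve as many offered vertices as needed.
\end{enumerate}
Each bought or offered vertex comes with an arc of reduced cost at most $\eta/n$.

Given the history, the pairs $(\theta_i,p_i)$ of vertices outside $W$, and of reserved vertices not yet stepped from, are independent. Each has its original law conditioned on $p_i\notin I_i$, where $I_i\subseteq W$ is the set it has been asked about. This remains true if an operation is carried out row by row and interrupted. Moreover, the entries $E_{ik}$ that an operation reveals have not been seen before. Indeed, one index lies outside $W$, and the other is being used in that operation for the first time.

\begin{lemma}\label{lem:children}
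Let $A'$ be the set of children found for $A$. Given the history,
\[
\big|\E[\omega(A')]-\omega(A)\big|\le2q\,\omega(A),\qquad
\operatorname{Var}(\omega(A'))\le2\,\E[\omega(A')],\qquad
\E|A'|=O(\omega(A)\log^2n).
\]
\end{lemma}

\begin{proof}
The vertices $i\notin W$ join $A'$ independently. By~\eqref{eq:q}, each does so with probability between $\sum_{k\in A}P_{ik}$ and $1+2q$ times this sum. By reversibility,
\[
\sum_{i\notin W}\omega_iP_{ik}=\omega_k\sum_{i\notin W}P_{ki}\in[(1-q)\omega_k,\omega_k].
\]
This gives the mean. The other two claims follow from $\omega_i\le2$ and the last bound of Lemma~\ref{lem:regular}.
\end{proof}

\begin{lemma}\label{lem:buy}
Buy into $B$ at price $\eta=400m/\omega(B)$, and suppose that $\eta|B|\le n$. With probability at least $1-e^{-m/4}$, at least $m$ vertices are bought. In expectation, at most $\eta|B|$ vertices move into $W$.
\end{lemma}

\begin{proof}
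Fix $i\in H\setminus W$. Under the original law, given any value $\theta_i\le1$, the vertex $p_i$ is uniform on a set containing $H$. It thus avoids $I_i$ with probability at least $1/2$. So the conditional probability that $\theta_i\le Z_k$ is at least
\[
\frac12\cdot\frac{D(\min(1,Z_k))}{D(Z_i)}\ge\frac12\cdot\frac{D(Z_k)/6}{2n}=\frac{\omega_k}{24}.
\]
Using $1-e^{-x}\ge x/2$ on $[0,1]$, we see that $i$ is bought with probability at least $\eta\,\omega(B)/(48n)$. These events are independent, and the expected number bought is at least $2m$. Chernoff's bound gives the first claim, and a union bound over $k\in B$ gives the second.
\end{proof}

\subsection{One Cheap Cycle}

\begin{proposition}\label{prop:cycle}
There is an absolute constant $C_0$ with the following property. Suppose that $|W|\le n^{0.6}$. Let $T$ be a set of at most $n^a$ reserved vertices, not yet used in any operation, with $\omega(T)\ge n^{-0.1}$. Fix a parity and integers $m,L$ with $16\le m\le n^a\le L\le2n^{10a}$.

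The exploration can be continued, adding at most $n^{0.56}$ vertices to $W$, so that with conditional probability at least $1-C_0m^{-1/2}$ it finds a directed cycle $\gamma$ such that:
\begin{enumerate}[label=(\roman*)]
\item one vertex of $\gamma$ is in $T$, and the others were outside $W$ at the start;
\item $|\gamma|$ has the given parity and lies in $[L/2,C_0L]$;
\item $\rc(\gamma)\le C_0\big(m/\omega(T)+m^{-1/4}\big)/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We stop and declare failure as soon as a step below does not go as described.

\medskip
\textbf{Backward growth.}
Define $m_1=m$ and
\[
g_j=\big\lceil\min(\sqrt{m_j},n^a)\big\rceil,\qquad
m_{j+1}=\min\big(\lceil m_j\sqrt{g_j}\rceil,\lceil n^{0.51}\rceil\big),
\]
until the value $\lceil n^{0.51}\rceil$ is reached. Before then, $m_j$ at least doubles in each round, and only $O(1)$ rounds have $m_j\ge n^{2a}$. Summing over the rounds,
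\begin{equation}\label{eq:sums}
\sum_jm_j^{-1/2}=O(m^{-1/2}),\qquad \sum_jg_j^{-1/2}=O(m^{-1/4}),\qquad \sum_jg_j=O(n^a).
\end{equation}

First buy $m_1$ vertices into $T$ by Lemma~\ref{lem:buy}, at price $400m/\omega(T)$. Round $j$ starts from a set $A_0$ of $m_j$ bought vertices. They lie in $H$, so $Y:=\omega(A_0)\in[m_j/3,2m_j]$. Find $g_j$ successive generations of children $A_1,\dots,A_{g_j}$, requiring that each has weight in $[Y/2,2Y]$.

Until this requirement fails, Lemma~\ref{lem:children} bounds the total drift of $\omega(A_s)$ by $4qg_jY\le Y/4$. It bounds the variance of each increment by $5Y$. By Doob's inequality, the requirement fails with probability at most $80g_j/Y=O(m_j^{-1/2})$.

Otherwise $B=\bigcup_sA_s$ has weight at least $g_jm_j/6$. By Lemma~\ref{lem:buy}, we can buy $m_{j+1}$ vertices into $B$ at price at most $4800/\sqrt{g_j}$, except with probability $e^{-m_{j+1}/4}$. These vertices start the next round.

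We also declare failure as soon as this stage has added $\lfloor n^{0.55}\rfloor$ vertices to $W$. This cap ensures $\eta|B|\le n$ in the later purchases, and the hypotheses on $T$ ensure it in the first. By Lemmas~\ref{lem:children} and~\ref{lem:buy}, the expected number of added vertices is at most $n^{0.53}$. The cap is therefore reached with probability $O(n^{-0.02})$.

By~\eqref{eq:sums}, the stage succeeds with probability $1-O(m^{-1/2})$. Each of the $\lceil n^{0.51}\rceil$ vertices from the last purchase then has a path to $T$ of length $O(n^a)$ and reduced cost $O(m/\omega(T)+m^{-1/4})/n$. By pigeonhole, a set $B'\subseteq H$ of at least $n^{0.508}$ of them have paths ending at the same $t\in T$, with lengths of the same parity.

\medskip
\textbf{Forward growth.}
A \emph{walk} from a reserved vertex $i_0$ takes $L$ steps, with $i_{s+1}=p_{i_s}$. Its \emph{exits} are the vertices $i_s$ with $L/2\le s<L$ and $\theta_{i_s}\le1$. Call the walk good if no step fails and it has at least $L/40$ exits for each parity of $s$. Given the history, a step fails with probability at most $q$, and has $\theta\le1$ with probability at least $1/6-q\ge1/7$. By a union bound and Chernoff's bound, a walk is good with probability at least $1-n^{-0.37}$.

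Begin with $f=1$ walk, from $t$. In a round with $f$ walks, at least half are good except with probability $2n^{-0.37}$, by Markov's inequality. The good walks then have a set $X$ of at least $fL/40$ exits. Buy from $X$ at price $\eta=1000/\sqrt L$. Each vertex of $H\setminus W$ is offered independently with probability at least $\eta|X|/(2n)$, so the expected number offered is at least $3f\sqrt L$. Except with probability $e^{-\Omega(\sqrt L)}$, we can reserve $\min(\lceil f\sqrt L\rceil,\lceil\sqrt n\rceil)$ starting vertices for the next round.

After $O(1)$ rounds we have $f=\lceil\sqrt n\rceil$. Run these walks and make no further purchase. For each parity, at least $\sqrt n$ of their exits are reached from $t$ by a path whose length has that parity. These paths have length between $L/2$ and $O(L)$, and reduced cost $O(L^{-1/2})/n$. The stage adds $O(n^{0.51})$ vertices to $W$.

\medskip
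\textbf{Closing the cycle.}
Let $X'$ be the set of final exits whose parity, together with that of $B'$, gives the required parity. We have never bought from $X'$ or into $B'$, so the entries $E_{ik}$ with $(i,k)\in X'\times B'$ are unrevealed. There are at least $n^{1.008}$ of them. Except with probability $\exp(-n^{0.004})$, one is at most $n^{-1.004}$. Since $\theta_i\le1\le Z_k$, the same bound holds for $\rc_{ik}$.

The forward and backward paths share only $t$, so this arc closes a cycle satisfying (i)--(iii). As $m\le n^a\le L$, the remaining failure probabilities are $O(m^{-1/2})$ and the remaining costs are $O(m^{-1/4})/n$.
\end{proof}

\section{From Cheap Cycles to Tours}\label{sec:tours}

\subsection{Multiplying by a Random Cycle}

We use a formula of Boccara~\cite{Boc80}; see also~\cite{Sta11}. Let $\alpha$ be a permutation of $\ell$ points with cycle lengths $\ell_1,\dots,\ell_r$, and let $\gamma$ be a uniform $\ell$-cycle on these points. Then
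\[
\Pp(\gamma\alpha\text{ is an $\ell$-cycle})=\int_0^1\prod_{j=1}^r\big(x^{\ell_j}-(x-1)^{\ell_j}\big)\,dx .
\]

\begin{lemma}\label{lem:boccara}
If $\alpha$ is even, this probability is at least $1/(\ell+1)$.
\end{lemma}

\begin{proof}
Replacing $x$ by $1-x$ multiplies the integrand by the sign of $\alpha$. For $x\ge1/2$, the $j$th factor is at least $x^{\ell_j}-(1-x)^{\ell_j}\ge(2x-1)^{\ell_j}$. So the integral is at least $2\int_{1/2}^1(2x-1)^\ell\,dx=1/(\ell+1)$.
\end{proof}

\subsection{Patching One Permutation}

\begin{lemma}\label{lem:patch}
For every $\varepsilon>0$ there is a constant $K$ such that the following holds for large $n$ and regular $Z$. Suppose that $|W|\le n^{0.59}$, and let $\pi$ be a uniform permutation independent of the model and the history. The exploration can be continued, adding at most $n^{0.58}$ vertices to $W$, so that with conditional probability at least $1-\varepsilon$ it finds $\tau$ such that $\tau\pi$ is an $n$-cycle and $\rc(\tau)\le K/n$.
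\end{lemma}

\begin{proof}
Generate $\pi$ by sampling its cycle lengths, laying out cycles of empty positions, and filling the positions with the vertices in uniformly random order. Call a cycle \emph{short} if its length $\ell$ is at most $n^{1-3a}$. In a short cycle $C$, mark $t_C=\min(\ell,\lfloor n^a\rfloor)$ positions. For now, reveal only the cycle lengths and the set $T_C$ of vertices in the marked positions of each short cycle.

With probability $1-o(1)$, there are at most $\log^2n$ short cycles and no marked vertex is in $W$. Otherwise we give up. Reserve all marked vertices. The expected number of cycles of length $\ell$ is $1/\ell$, so for each fixed $c>0$ the expectation of $\sum_Ct_C^{-c}$ is bounded uniformly in $n$.

\medskip
\textbf{Breaking the short cycles.}
For a constant integer $m_0\ge16$, put $m_C=\max(m_0,\lceil\sqrt{t_C}\rceil)$. Then
\[
\E\sum_Cm_C^{-1/2}=O(m_0^{-1/2}\log m_0)+o(1).
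\]
Choose $m_0$ so that this is at most $\varepsilon/(3C_0)$ for large $n$. By Jensen's inequality and regularity,
\[
\E\big[\omega(T_C)^{-1/2}\,\big|\,t_C\big]\le t_C^{-1/2}\cdot\frac1n\sum_k\omega_k^{-1/2}=O(t_C^{-1/2}).
\]
Since $m_C\le2m_0\sqrt{t_C}$, the sum $\sum_C(m_C/\omega(T_C))^{1/2}$ has bounded expectation. So does $\sum_Cm_C^{-1/4}$. Apply Markov's inequality to both, and use $\sum x_C\le(\sum\sqrt{x_C})^2$. For some $K_1=K_1(\varepsilon)$, with probability at least $1-\varepsilon/3$,
\[
\sum_C\Big(\frac{m_C}{\omega(T_C)}+m_C^{-1/4}\Big)\le K_1 .
\]
We give up if this fails. Otherwise each $\omega(T_C)$ is at least $1/K_1$.

Apply Proposition~\ref{prop:cycle} to each $T_C$ in turn, with $m=m_C$, with $L=\lceil n^a\rceil$, and with any parity. The probability that some call fails is at most $\varepsilon/3$. If all succeed, the cycles found are disjoint. Their product $\tau_1$ satisfies
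\[
\rc(\tau_1)\le C_0K_1/n,\qquad |\tau_1|=O(n^a\log^2n).
\]
It moves exactly one marked vertex of each short cycle and sends it to an unmarked vertex. Put $\pi_1=\tau_1\pi$. The sign of $\pi_1$ is already known, and hence so is the parity of its number $r$ of cycles.

\medskip
\textbf{Candidates for the last patch.}
Make $J=\lceil n^{11a}\rceil$ further calls to Proposition~\ref{prop:cycle}. In each, reserve a single target from $H\setminus W$, take $L=\lceil n^{10a}\rceil$ and $m=\max(16,\lceil4C_0^2\rceil)$, and ask for a length with the parity of $r$. Each call succeeds with conditional probability at least $1/2$. With probability $1-o(1)$, we obtain at least $J/4$ \emph{candidates}. They are disjoint from each other, from $\tau_1$, and from the marked vertices. Each has reduced cost at most $K_2/n$, for an absolute constant $K_2$.

In total we have added at most $n^{0.58}$ vertices to $W$. Nothing so far depends on the positions of the unmarked vertices, which are therefore still uniform.

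\medskip
\textbf{All cycles of $\pi_1$ are long.}
Reveal the positions of the unmarked vertices moved by $\tau_1$. The probability that one lands on a short cycle is $O(|\tau_1|n^{-3a}\log^2n)=o(1)$. The probability that two land within distance $n^{1-3a}$ along a cycle is $O(|\tau_1|^2n^{-3a})=o(1)$. Suppose that neither happens.

Cut the cycles of $\pi$ just before each vertex moved by $\tau_1$. The cycles of $\pi_1$ are the uncut cycles of $\pi$, which are long, together with concatenations of the resulting segments. A segment starting at an unmarked vertex has length at least $n^{1-3a}$. A segment starting at a marked vertex $t$ is a whole short cycle. It is followed by the segment starting at $\tau_1(t)$, which is unmarked. Hence every cycle of $\pi_1$ has length at least $n^{1-3a}$, and $r\le n^{3a}$.

\medskip
\textbf{One candidate gives a tour.}
Reveal the positions of the candidates one candidate at a time. Let $\gamma$ be the next one, of length $\ell\in[L/2,C_0L]$. Its vertices occupy a uniform sequence of vacant positions. At most $n^{0.03}$ positions are occupied, so this law is within $\ell n^{-0.97}$ in total variation of a uniform sequence of $\ell$ distinct positions.

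For such a uniform sequence, the support meets every cycle of $\pi_1$ except with probability $r\exp(-\ell n^{-3a})=o(1)$. Suppose that it does, and let $\alpha$ be the first-return permutation of $\pi_1$ on the support. Then $\alpha$ has $r$ cycles, so it is even by our choice of parity. Moreover, $\gamma\pi_1$ is an $n$-cycle if and only if $\gamma\alpha$ is an $\ell$-cycle. Given its support, $\gamma$ is a uniform $\ell$-cycle. By Lemma~\ref{lem:boccara}, the candidate gives a tour with conditional probability $\Omega(1/L)$.

Since $J/L\to\infty$, some candidate does so with probability $1-o(1)$. Take $\tau=\gamma\tau_1$ and $K=C_0K_1+K_2$.
\end{proof}

\subsection{Removing the Conditioning}

Applying~\eqref{eq:transfer} directly would multiply the failure probability by $n$. We avoid this by patching many independent permutations in the same matrix.

\begin{proposition}\label{prop:upper}
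For every $\varepsilon>0$ there is a constant $K$ such that $\Pp(\ATSP-\AP>K/n)\le e\varepsilon+o(1)$.
\end{proposition}

\begin{proof}
Take $K$ from Lemma~\ref{lem:patch}. For a matrix of reduced costs, let $\phi$ be the fraction of permutations $\pi$ for which no $\tau$ with $\rc(\tau)\le K/n$ makes $\tau\pi$ an $n$-cycle. The optimal assignment is uniform and independent of the reduced costs, so $\Pp(\ATSP-\AP>K/n)=\E[\phi]$.

Fix a regular $Z$ and let $R=\lceil\log n\rceil$. Under $\Q_Z$, apply Lemma~\ref{lem:patch} to $R$ independent uniform permutations in succession, keeping the same exploration. This is allowed because $Rn^{0.58}\le n^{0.59}$. All $R$ runs fail with probability at most $\varepsilon^R$. They certainly all fail if none of the permutations can be patched at cost $K/n$, so $\E_{\Q_Z}[\phi^R]\le\varepsilon^R$. By Jensen's inequality and~\eqref{eq:transfer},
\[
\E[\phi\mid Z]\le\E[\phi^R\mid Z]^{1/R}\le(n\varepsilon^R)^{1/R}\le e\varepsilon .
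\]
Finally, $Z$ is regular with probability $1-o(1)$.
\end{proof}

\section{Near-Optimal Assignments Have Exponent Three}\label{sec:cubic}

In the notation of Section~\ref{sec:model}, $\Delta_n(\delta)=\min\{\rc(\tau):|\tau|\ge\delta n\}$.

\begin{theorem}\label{thm:cubic}
There are constants $C,\delta_0>0$ such that, with probability $1-o(1)$,
\[
\frac{\delta^3}{512}\le\Delta_n(\delta)\le C\delta^3
\qquad\text{for all }\delta\in\big[C\sqrt{\log n/n},\,\delta_0\big].
\]
The lower bound also holds for all $\delta\in[\delta_0,1]$.
\end{theorem}

\subsection{Counting Cheap Permutations}

\begin{lemma}\label{lem:lower}
For every $Z$ and every $\delta\in(0,1]$,
\[
\Q_Z\big(\Delta_n(\delta)\le\delta^3/512\big)\le\frac{28n}{\delta}\,e^{-\delta^2n/32}.
\]
\end{lemma}

\begin{proof}
Set $\alpha=\delta/4$, $\eta=\alpha/4$, and $\beta=n/\eta$.

\medskip
\textbf{One arc.}
Let $i\ne k$. Since $D'\le n$, the integral in~\eqref{eq:reduced} is at least $\frac1n\log^+(D(\theta_i)/D(Z_k))$. As $D(\theta_i)$ is uniform on $[0,D(Z_i)]$,
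\[
\E\min\Big\{1,\Big(\frac{D(Z_k)}{D(\theta_i)}\Big)^{1/\eta}\Big\}
\le\frac{D(\min(Z_i,Z_k))}{(1-\eta)D(Z_i)}\le\frac{nP_{ik}}{1-\eta}.
\]
Also $\E[e^{-\beta E_{ik}}]\le\eta/n$. Separating the case $p_i=k$, we obtain
\[
\E\big[e^{-\beta\rc_{ik}}\big]\le P_{ik}+\frac{\eta P_{ik}}{1-\eta}=\frac{P_{ik}}{1-\eta}.
\]

\textbf{All permutations.}
Let $x=e^{\alpha/2}/(1-\eta)$. The rows are independent, so
\[
\Sigma:=\E\sum_\tau e^{\alpha|\tau|/2-\beta\rc(\tau)}\le\sum_{S\subseteq[n]}x^{|S|}\per(P_S),
\]
where $P_S$ is a principal submatrix. The matrix with entries $\min(Z_i,Z_k)/\sqrt{D(Z_i)D(Z_k)}$ has the same eigenvalues and principal permanents as $P$. It is positive semidefinite, being a rescaled Brownian covariance. Let $\xi$ be a centered circular complex Gaussian vector with this covariance. Wick's formula gives $\per(P_S)=\E\prod_{i\in S}|\xi_i|^2$.

For $s\ge0$ and $\alpha\le1/2$, we have $1+s\le\exp(\alpha^2+(1-\alpha)s)$. With $z=(1-\alpha)x\le e^{-\alpha/6}$, it follows that
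\[
\Sigma\le\E\prod_i\big(1+x|\xi_i|^2\big)\le e^{\alpha^2n}\,\E\exp\Big(z\sum_i|\xi_i|^2\Big)=\frac{e^{\alpha^2n}}{\det(I-zP)} .
\]

Let $1=\lambda_1\ge\dots\ge\lambda_n\ge0$ be the eigenvalues of $P$. The product $\prod_{j\ge2}(1-\lambda_j)$ is the sum of the principal minors of $I-P$ of order $n-1$. By the matrix-tree theorem, these are the probabilities in Lemma~\ref{lem:tree}, and the largest equals $1/n$. Hence $\det(I-zP)\ge(1-z)/n\ge\alpha/(7n)$, and $\Sigma\le(28n/\delta)e^{\delta^2n/16}$.

A permutation with $|\tau|\ge\delta n$ and $\rc(\tau)\le\delta^3/512$ contributes at least $e^{3\delta^2n/32}$ to the sum defining $\Sigma$. Markov's inequality completes the proof.
\end{proof}

\subsection{Constructing a Long Cheap Cycle}

\begin{lemma}\label{lem:long}
There are absolute constants $\ell_0,c>0$ with the following property. Let $Z$ be regular and let $\ell\ge\ell_0$ be even, with $n/\ell^2\ge10^5$. With $\Q_Z$-probability $1-O(e^{-cn/\ell^2})$, there is a directed cycle of length at least $10^{-6}n/\ell$ and reduced cost at most $\ell^{-3}$.
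\end{lemma}

\begin{proof}
Put $M=\lfloor n/(6000\ell^2)\rfloor$ and $h=\lfloor M/16\rfloor$. Let $H'=\{k\in H:Z_k\le9\}$. Regularity gives $|H'|\ge n/4$. We make at most $M$ attempts, revealing only rows of visited vertices.

\medskip
\textbf{Attempts.}
An attempt starts at an unvisited $i_0\in H'$ and follows $i_{s+1}=p_{i_s}$ for $\ell$ steps. It stops early if $i_{s+1}$ was already visited. It also stops, without visiting $i_{s+1}$, if this would raise the sum of $1+Z_k$ over the attempt above $200\ell$.

The sum of $1+Z_k$ over all visited vertices is thus at most $200\ell M$. In particular, at least $n/5$ vertices of $H'$ stay unvisited. By Lemma~\ref{lem:regular}, the first kind of stop has probability at most $600M\ell^2/n\le0.1$. Each step adds at most $\frac3n\sum_k(1+Z_k)^2\le18$ to the sum in expectation. By Markov's inequality, the second kind of stop also has probability at most $0.1$.

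The \emph{exits} of an attempt are the $i_s$ with $\ell/2\le s<\ell$ and $\theta_{i_s}\le1$. A completed attempt is \emph{good} if it has at least $\ell/20$ exits and at least $\ell/20$ of $i_1,\dots,i_{\ell/2}$ lie in $H$. Each step has $\theta\le1$ with probability at least $1/6$, and lands in $H$ with probability at least $1/6$. For large $\ell_0$, Chernoff's bound shows that an attempt is good with conditional probability at least $0.6$.

\medskip
\textbf{A long path.}
Call the first $2h$ good attempts \emph{blocks}. Except with probability $e^{-\Omega(M)}$, they all occur within the first $M/2$ attempts. Until there is a block, we choose starting vertices arbitrarily. Afterwards we minimize $E_{ik}$ over exits $i$ of the latest block and unvisited $k\in H'$, and start at the minimizing $k$. The arc $(i,k)$ has reduced cost $E_{ik}$. These arcs join the blocks into a path that contains the first half of each block.

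Each minimum ranges over at least $\ell n/100$ entries, and for a fixed block this set of entries only shrinks. By memorylessness, each minimum exceeds the previous one for its block (or zero, if it is the first) by an amount dominated by an exponential of mean $100/(\ell n)$. Except with probability $e^{-\Omega(M)}$, all these increments sum to at most $200M/(\ell n)\le\ell^{-3}$. This bounds the total cost of any choice of one tried arc out of each block.

\medskip
\textbf{Closing the path.}
Let $B$ consist of the vertices of $H$ among $i_1,\dots,i_{\ell/2}$ in the first $h$ blocks, so that $|B|\ge h\ell/20$. Use the remaining attempts, of which there are at least $M/2$, from the exits of the last block. An attempt makes each of its $\ell$ steps with probability at least $0.8$, and a step lands in $B$ with probability at least $|B|/(2n)$. So the attempt stops in $B$ with probability at least $h\ell^2/(50n)=\Omega(1)$.

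Except with probability $e^{-\Omega(M)}$, some attempt does so. This closes a cycle containing the first halves of the last $h$ blocks. Its length is at least $h\ell/2\ge10^{-6}n/\ell$. Its only arcs of positive reduced cost are tried arcs, at most one out of each block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
For the lower bound, apply Lemma~\ref{lem:lower} to every multiple $\delta$ of $1/n$ in the range. For the upper bound, apply Lemma~\ref{lem:long} with $\ell$ the largest even integer at most $10^{-6}/\delta$. This is at least $\ell_0$ if $\delta_0$ is small. If $C$ is large, each of these at most $2n$ events fails with $\Q_Z$-probability $O(n^{-3})$ for regular $Z$. A union bound and~\eqref{eq:transfer} finish the proof.
\end{proof}

\section{Transfer to Uniform Costs and Tightness}\label{sec:transfer}

Let $f(x)=1-e^{-x}$. Applying $f$ to each exponential cost gives uniform costs. Write $U(\sigma)$ for the uniform cost of an assignment, and let $\pi$ still denote the optimum for the exponential costs.

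\begin{lemma}\label{lem:uniform}
Let $b=18\log n/n$. With probability $1-o(1)$, every $\tau$ satisfies
\[
e^{-b}f(\rc(\tau))-\tfrac12b^2|\tau|\ \le\ U(\tau\pi)-U(\pi)\ \le\ \rc(\tau)+\tfrac12b^2|\tau| .
\]
\end{lemma}

\begin{proof}
For regular $Z$, all demands are at least $n^{-2}$. Given $Z$ and $p$, the variable $\theta_i$ is uniform on $[0,\min(Z_i,Z_{p_i})]$. So with probability $1-o(1)$, all $\theta_i$ are at least $n^{-4}$. By~\eqref{eq:potentials} and $D(t)\ge\frac n3\min(1,t)$, all the numbers $s_{ik}=u_i+v_k$ are then at most $\frac3n(4\log n+2\log n)=b$.

Subtracting $s_{ik}$ from each uniform cost shifts all assignments equally. The function $x-f(x)$ increases on $[0,\infty)$, and $0\le c_{ik}\le\rc_{ik}+b$. Therefore
\[
\rc_{ik}\ \ge\ f(c_{ik})-s_{ik}\ \ge\ f(\rc_{ik}+b)-b\ \ge\ e^{-b}f(\rc_{ik})-\tfrac12b^2 .
\]
In particular, the diagonal terms lie in $[-b^2/2,0]$. Sum over the rows moved by $\tau$ and use the subadditivity of $f$.
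\end{proof}

The lower bound on the gap uses a standard isolation argument, as in~\cite{BV06}. Here rows have their original labels.

\begin{lemma}\label{lem:gap-lower}
Let the costs be i.i.d.\ with density at most one. For every $x>0$ and every integer $\ell$ with $1\le\ell\le n/2$,
\[
\Pp(\ATSP-\AP\le x)\le\Big(\sum_{j\le\ell}\frac1j\Big)^{-1}+\ell nx .
\]
\end{lemma}

\begin{proof}
Let $\chi_r$ be the least excess cost of an assignment that differs from the optimum in row $r$. Fix a column $k$ and all entries except $c_{rk}$. The event that the optimum uses $(r,k)$ and $\chi_r\le x$ confines $c_{rk}$ to an interval of length $x$. Summing over $k$ gives $\Pp(\chi_r\le x)\le nx$.

Permuting the columns does not change $(\chi_r)_r$, so the optimal assignment is uniform and independent of this vector. Its number of cycles of length at most $\ell$ has mean and variance $\sum_{j\le\ell}1/j$. By Chebyshev's inequality, the first term in the statement bounds the probability that there is no such cycle. If there is one, every tour must change one of its at most $\ell$ rows. A union bound over these rows gives the second term.
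\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For both distributions, the lower bound follows from Lemma~\ref{lem:gap-lower} by choosing first $\ell$ and then $K$ large. For exponential costs, the upper bound is Proposition~\ref{prop:upper}.

For uniform costs, work on the events of Theorem~\ref{thm:cubic} and Lemma~\ref{lem:uniform}. If $|\tau|\ge n^{0.6}$, then $\rc(\tau)\ge(|\tau|/n)^3/512$, and the lower bound in Lemma~\ref{lem:uniform} is positive. So the uniform optimum differs from $\pi$ in fewer than $n^{0.6}$ rows, and its cost is at least $U(\pi)-b^2n^{0.6}=U(\pi)-o(1/n)$.

Now let $\tau\pi$ be a tour with $\rc(\tau)\le K/n$, as provided by Proposition~\ref{prop:upper}. Theorem~\ref{thm:cubic} gives $|\tau|\le n^{0.7}$, so $U(\tau\pi)\le U(\pi)+K/n+o(1/n)$. The gap for uniform costs is therefore at most $(K+1)/n$ for large $n$.
\end{proof}

The same argument transfers the exponent three to uniform costs for each fixed small $\delta$. The two optima differ in $o(n)$ rows and by $o(1)$ in uniform cost. We may thus apply Lemma~\ref{lem:uniform} together with Theorem~\ref{thm:cubic} at $\delta/2$ and at $2\delta$.

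\end{document}
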